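\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\wm}{w_{\max}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Convergence Rates of Set Membership Estimation\\ for Linear Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Set membership estimation (SME) returns every linear model that agrees with the data and with a bound on the disturbances. For $n_x$ states, $n_z$ regressors and $T$ samples, Li et al.\ (2024) bounded the diameter of this set by $\tilde O(n_x^{1.5}n_z^2/T)$ and asked for the right dependence on the dimensions. We show that the rate is $\sqrt{n_x}\,n_z/T$, and that under uniform noise no estimator does better. Our bound needs weaker assumptions. It contains one logarithm, that of a condition number of the regressors, and we prove that this logarithm is necessary for SME. The rate is unchanged when the disturbance bound must be learned. We also obtain the rate $1/T$ for uniform noise on any convex body.
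\end{abstract}

\section{Introduction}

Consider identifying $(A^*,B^*)$ from one trajectory of $x_{t+1}=A^*x_t+B^*u_t+w_t$. Least squares converges at rate $1/\sqrt T$ under standard excitation conditions \cite{SMTJR}. A robust controller, however, needs a set that contains the true model, and its performance depends on how small that set is. When $w_t$ is bounded, SME provides such a set, and it is widely used in robust adaptive control \cite{LCA}.

The classical analyses of SME concern linear regression \cite{BCT,Akcay}. Yi and Neykov \cite{YN} gave finite-sample bounds for independent regressors and uniform noise. The first rate for dynamical systems is due to Li, Yu, Conger, Kargin and Wierman \cite{Li}. For noise in a box, with $n_z=n_x+n_u$, they obtained $\tilde O(n_x^{1.5}n_z^2/T)$. On the basis of simulations they suspected that the powers of the dimensions were an artifact of the proof.

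Xu and Li \cite{XL} extended that analysis to convex disturbance sets. They state the rate $\tilde O(n_x^{1.5}n_z/T)$ for a box, and a rate of order $T^{-2/(n_x+1)}$ for a Euclidean ball. There are also extensions to nonlinear and bilinear systems \cite{MGDL,YLY}. Zeng, Yu and Ozay \cite{ZYO} proved a minimax lower bound of order $1/T$. It does not grow with the dimension, and they list this as an open problem.

\paragraph{Contributions.} We close the gap between these bounds. Let $\kappa$ be the condition number in \eqref{eq:kappa}, which is constant for well-conditioned systems.
\begin{itemize}
\item We prove a tail bound for every boundary behavior of the noise (Theorem~\ref{thm:main}). For uniform or truncated Gaussian noise it gives, with probability $1-\epsilon$,
\[
\diam(\Theta_T)=O\Big(\sqrt{n_x}\,\frac{n_z\log(2+\kappa)+\log(1/\epsilon)}{T}\Big).
\]
This gains a factor $n_xn_z$ over \cite{Li} and a factor $n_x$ over the rate stated in \cite{XL}. It also removes $\log T$.
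\item We prove that $\sqrt{n_x}\,n_z/T$ is the minimax rate for well-conditioned systems with uniform noise (Theorem~\ref{thm:minimax}). We also show that the worst-case diameter of SME matches the whole bound, including $\log\kappa$ and $\log(1/\epsilon)$, when $n_u\ge\max(n_x,2)$ (Theorem~\ref{thm:sharp}).
\item Learning the disturbance bound costs only a constant factor (Theorem~\ref{thm:unknown}), where \cite{Li} loses $\sqrt{n_x}$.
\item SME converges at rate $1/T$ on every convex body, including the ball, if the noise density is bounded below (Corollary~\ref{cor:convex}).
\end{itemize}

The proofs in \cite{Li,XL} split time into persistently exciting blocks and extract one constraint from each block. We instead run a center-of-gravity method \cite{Levin,Newman} on the constraints and count its cuts. The ingredients are classical. Centroids were used for learning with a margin in \cite{GNT}, mistake bounds were turned into sample bounds in \cite{Littlestone}, and \v Sid\'ak's inequality was used to bound volumes in \cite{Gluskin}. The closest argument for SME is that of Xu and Li \cite{XLbandit}, who count deep cuts of an enclosing ellipsoid to bound bandit regret by $\tilde O(d^3)$ in dimension $d$.

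\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}
Let $x_t\in\R^{n_x}$, $u_t\in\R^{n_u}$, $z_t=(x_t,u_t)\in\R^{n_z}$ and $\theta^*=(A^*,B^*)$, so that
\[
x_{t+1}=\theta^*z_t+w_t .
\]
We observe $(z_t,x_{t+1})$ for $0\le t<T$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and diameters are taken in this norm. Superscripts denote coordinates. We fix a filtration $(\F_t)$ such that $w_0,\dots,w_{t-1}$ and $z_0,\dots,z_t$ are $\F_t$-measurable.

\subsection{Set Membership Estimation (SME)}
Given a set $\W$ that contains the disturbances, SME returns
\[
\Theta_T=\{\theta:\ x_{t+1}-\theta z_t\in\W\ \text{ for all } 0\le t<T\}.
\]
This set always contains $\theta^*$. Except in Section~\ref{sec:convex}, $\W=[-\wm,\wm]^{n_x}$.

\begin{assumption}[Bounded disturbances with a tight bound]\label{ass:w}
We have $\|w_t\|_\infty\le\wm$. There is a function $q_w$ such that, for all $t$, $j$, $s\in\{\pm1\}$ and $\eta>0$,
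\[
\Pb(s\,w_t^j\ge \wm-\eta\mid\F_t)\ge q_w(\eta).
\]
\end{assumption}

\begin{assumption}[Excitation]\label{ass:z}
There are $\sigma_z,b_z,p_z>0$ such that, for all $t\ge1$ and all unit vectors $\lambda$,
\[
\Pb\big(|\lambda^\top z_{t+1}|\ge\sigma_z,\ \|z_{t+1}\|\le b_z\mid\F_t\big)\ge p_z .
\]
\end{assumption}

Both are implied by the assumptions of \cite{Li}, with the same parameters. There the noise is also i.i.d., centered and of full covariance, and the block-martingale small-ball condition of \cite{SMTJR} is combined with $\|z_t\|\le b_z$ almost surely. Define
\begin{equation}\label{eq:kappa}
\kappa=\frac{b_z}{\sigma_z\sqrt{n_z}},\qquad
\Lambda=n_z\big(7+\log(1+\kappa^2)\big),\qquad
\psi(\eta)=\exp\Big(\Lambda-\frac{p_zT}{4}\,q_w(\eta)\Big).
\end{equation}
If each coordinate of $z_t$ has size of order $\sigma_z$, then $\kappa=O(1)$.

\section{Set Membership Convergence Analysis}

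\subsection{Convergence Rate of SME with Known $\wm$}

\begin{theorem}[Convergence rate of SME]\label{thm:main}
Under Assumptions~\ref{ass:w} and~\ref{ass:z}, for all $T\ge1$ and $\delta>0$,
\[
\Pb\big(\diam(\Theta_T)>\delta\big)\le
\exp\Big(\Lambda-\frac{p_zT}{4}\,q_w\Big(\frac{\sigma_z\delta}{8\sqrt{n_x}}\Big)\Big).
\]
\end{theorem}

The corresponding exponent in \cite[Theorem 3.1]{Li} has a term of order $n_xn_z\log(b_z\sqrt{n_x}/(\sigma_zp_z))$ in place of $\Lambda$. It also has $T/m$ in place of $p_zT$, where the block length $m$ must be at least of order $(n_z+\log T)/p_z^2$. Solving for $\delta$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Explicit rate]\label{cor:rate}
Suppose also that $q_w(\eta)\ge c_w\eta^\alpha$ for $0<\eta\le\eta_0$. If $T\ge4(\Lambda+\log(1/\epsilon))/(c_wp_z\eta_0^\alpha)$, then with probability at least $1-\epsilon$,
\[
\diam(\Theta_T)\le\frac{8\sqrt{n_x}}{\sigma_z}
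\Big(\frac{4(\Lambda+\log(1/\epsilon))}{c_w\,p_z\,T}\Big)^{1/\alpha}.
\]
\end{corollary}

Uniform and truncated Gaussian noise have $\alpha=1$. The proof uses the dynamics only through the inequality $n_x\le n_z$. With $\Lambda+\log n_x$ in place of $\Lambda$, both results therefore hold for any adapted regressors, including nonlinear features.

\subsection{Matching Lower Bounds}

The first lower bound applies to every controller and every estimator.

\begin{theorem}[Minimax lower bound]\label{thm:minimax}
Let $w_t$ be uniform on $\W$ and independent of $\F_t$. Fix $x_0$ and a causal, possibly randomized, control policy. For $b>0$, call $\theta$ admissible if $\frac1T\sum_{t<T}\E_\theta\|z_t\|\le b$, and put
\[
\rho=\frac{\wm\sqrt{n_x}\,n_z^{3/2}}{7\,b\,T}.
\]
\begin{enumerate}
\item[(i)] For every admissible $\theta$, $\Pb_\theta(\diam(\Theta_T)>\rho/300)\ge0.9$.
\item[(ii)] Suppose that every point of some ball of radius $\rho$ is admissible. Then for every estimator $\hat\theta$, some $\theta$ in that ball satisfies $\Pb_\theta(\|\hat\theta-\theta\|>\rho/300)\ge0.7$.
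\end{enumerate}
\end{theorem}

For $b=\kappa\sigma_z\sqrt{n_z}$ we get $\rho=\wm\sqrt{n_x}\,n_z/(7\kappa\sigma_zT)$. This matches Corollary~\ref{cor:rate} when $\kappa$, $p_z$ and $\epsilon$ are constants. For systems without inputs, where \cite{Li} obtained $\tilde O(n_x^{3.5}/T)$, it gives the exact order.

\begin{corollary}[Systems without inputs]\label{cor:auto}
Let $x_{t+1}=A^*x_t+w_t$, with $x_0=0$, $w_t$ i.i.d.\ uniform on $\W$, and $\|A^*\|_{\rm op}\le1/2$. There are absolute constants $c,C>0$ such that, for $T\ge Cn_x^{3/2}$, with probability at least $0.8$,
\[
c\,n_x^{3/2}/T\le\diam(\Theta_T)\le C\,n_x^{3/2}/T .
\]
Every estimator has error above $c\,n_x^{3/2}/T$ with probability at least $0.7$ for some such $A^*$.
\end{corollary}

Large regressors might seem only to help, so one might expect to remove $\kappa$ from Theorem~\ref{thm:main}. This is impossible.

\begin{theorem}[Worst-case diameter of SME]\label{thm:sharp}
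Let $\alpha>0$, $n_x\ge1$, $n_u\ge2$, $T\ge1$ and $0<\epsilon\le1/2$. Normalize $\wm=1$ and $\sigma_z=1/6$. Let $b_z\ge100\sqrt{n_z}$, $0<p_z\le3/64$ and $q_w(\eta)=\frac14\min(\eta,1)^\alpha$. There are a system, an i.i.d.\ centered noise with positive definite covariance, and a causal controller for which Assumptions~\ref{ass:w} and~\ref{ass:z} hold, $\|z_t\|\le b_z$ almost surely, and with probability at least $\epsilon$,
\[
\diam(\Theta_T)\ge c_\alpha\sqrt{n_x}\,\min\Big\{1,\ \frac{n_u\log(1+\kappa^2)+\log(1/\epsilon)}{p_zT}\Big\}^{1/\alpha}.
\]
The constant $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

These instances also satisfy the original assumptions of \cite{Li}. When $n_u\ge n_x$, the numerator is of order $\Lambda+\log(1/\epsilon)$. Corollary~\ref{cor:rate} is then sharp in $n_x$, $n_z$, $T$, $p_z$, $\kappa$ and $\epsilon$ simultaneously, up to a factor depending only on $\alpha$. Taking $b_z$ large shows that small-ball excitation alone yields no convergence rate.

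\subsection{SME with Unknown $\wm$}
Let $\hat\Theta_T(v)$ be the SME set computed with the box $[-v,v]^{n_x}$. Following \cite{BCT,Li}, estimate $\wm$ by
\[
\bar w=\min_\theta\max_{0\le t<T}\|x_{t+1}-\theta z_t\|_\infty .
\]

\begin{theorem}[Conservative and learned bounds]\label{thm:unknown}
Let Assumptions~\ref{ass:w} and~\ref{ass:z} hold, and fix $\eta>0$ and $\Delta\ge0$.
\begin{enumerate}
\item[(i)] With probability at least $1-\psi(\eta)$, $\diam\hat\Theta_T(\wm+\Delta)\le8\sqrt{n_x}\,(\eta+\Delta)/\sigma_z$.
\item[(ii)] With probability at least $1-2\psi(\eta)$,
\[
\wm-2\eta<\bar w\le\wm,\qquad \theta^*\in\hat\Theta_T(\bar w+2\eta),\qquad
\diam\hat\Theta_T(\bar w+2\eta)\le24\sqrt{n_x}\,\eta/\sigma_z .
\]
\end{enumerate}
\end{theorem}

The set in (ii) is the UCB-SME estimator of \cite{Li} with a smaller inflation. As there, choosing $\eta$ requires bounds on $q_w$ and on the excitation parameters. For $\alpha=1$ and constant $\kappa$, the error of $\bar w$ is $O(n_z/T)$ and the diameter is $O(\sqrt{n_x}\,n_z/T)$. The earlier rates were $\tilde O(n_x^{1.5}n_z^2/T)$ and $\tilde O(n_x^2n_z^2/T)$, respectively.

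\subsection{SME with Convex Disturbance Sets}\label{sec:convex}

\begin{theorem}[Convex disturbance sets]\label{thm:convex}
Let $\W$ be compact and convex with $w_t\in\W$, and let Assumption~\ref{ass:z} hold. Suppose that $a,\mu,q>0$ satisfy
\begin{equation}\label{eq:escape}
\Pb\big(\dist(w_t-v,\W)\ge\mu\mid\F_t\big)\ge q\qquad\text{for all $t$ and all }\|v\|\ge a .
\end{equation}
Then
\[
\Pb\Big(\diam(\Theta_T)>\frac{6a}{\sigma_z\sqrt{p_z}}\Big)\le
\exp\Big(n_xn_z\Big[7+\log\Big(1+\frac{\kappa^2a^2}{p_zn_x\mu^2}\Big)\Big]-\frac{p_zqT}{8}\Big).
\]
\end{theorem}

In the notation of \cite{XL}, their slice assumption gives \eqref{eq:escape} with $\mu=\xi a/2$ and $q=p_w(\xi a/2)$. Condition \eqref{eq:escape} is more flexible, because $w_t-v$ may leave $\W$ anywhere along the boundary. This is why curvature does not slow SME down.

\begin{corollary}[Rate $1/T$ on every convex body]\label{cor:convex}
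Let $\W$ be a convex body containing a ball of radius $r_\W$, with $w_t\in\W$, and let Assumption~\ref{ass:z} hold. Let $\varsigma^2$ be the largest eigenvalue of the covariance of $\mathrm{Unif}(\W)$. Suppose that the law of $w_t$ given $\F_t$ dominates $c_w\,\mathrm{Unif}(\W)$. Put
\[
L=n_xn_z\Big[7+\log\Big(1+\frac{1600\,\kappa^2n_x\varsigma^2}{p_zr_\W^2}\Big)\Big]+\log\frac1\epsilon .
\]
If $T\ge80L/(c_wp_z)$, then with probability at least $1-\epsilon$,
\[
\diam(\Theta_T)\le\frac{480\,\varsigma L}{c_w\,\sigma_z\,p_z^{3/2}\,T}.
\]
\end{corollary}

For a ball of radius $r$ we have $\varsigma=r/\sqrt{n_x+2}$. With $c_w,p_z,\kappa,\epsilon$ constant, the rate is $O(r\sqrt{n_x}\,n_z/(\sigma_zT))$.

\section{Proof Sketch of Theorem~\ref{thm:main}}

The constraints of a box act on each row of $\theta-\theta^*$ separately. For $\Delta\in\R$ put
\[
\Gamma^j(\Delta)=\{g\in\R^{n_z}:\ |w_t^j-g^\top z_t|\le\wm+\Delta\ \text{ for all }0\le t<T\}.
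\]
Then $\hat\Theta_T(\wm+\Delta)-\theta^*$ is the product of these $n_x$ sets. A disturbance near the boundary gives a one-sided constraint, called a critical inequality in \cite{YN}: for $s=\pm1$,
\begin{equation}\label{eq:cut}
-s\,w_t^j\ge\wm-\eta\quad\Longrightarrow\quad s\,g^\top z_t\le\eta+\Delta\quad\text{for all }g\in\Gamma^j(\Delta).
\end{equation}

If $\Gamma^j(\Delta)$ is large, it meets one of $3^{n_z}$ fixed hyperplanes far from the origin. On each hyperplane we maintain a single query point. Since this point is far from the origin, \eqref{eq:cut} separates it from $\Gamma^j(\Delta)$, with a margin, at rate $p_zq_w(\eta)$. The first lemma chooses the query points so that this can happen only a few times.

\begin{lemma}[Number of cuts]\label{lem:cuts}
Let $H$ be an affine subspace of $\R^D$, let $o\in H$, and let $\rho,\mu,b>0$. There are Borel maps $c_k:(\R^D)^k\to H$, $k\ge0$, with the following property. Suppose that $\|y_1\|,\dots,\|y_k\|\le b$, and that some $g\in H$ with $\|g-o\|\le\rho$ satisfies
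\[
\langle y_i,\ c_{i-1}(y_1,\dots,y_{i-1})-g\rangle\ge\mu\qquad(1\le i\le k).
\]
Then $k\le M:=\frac54D\big(1+\log(1+\frac{4b^2\rho^2}{\mu^2D})\big)$.
\end{lemma}

The factor $1/D$ inside the logarithm is what produces $\kappa$ in place of $b_z/\sigma_z$. The second lemma turns the count into a probability. It uses only even times, because the query point must be fixed before the disturbance $w_{t-1}$ that excites $z_t$ is drawn.

\begin{lemma}[Probability of survival]\label{lem:survive}
In the setting of Lemma~\ref{lem:cuts}, let $\mathcal C$ be a random subset of $\{g\in H:\|g-o\|\le\rho\}$, and let $\omega\in[0,1]$. Suppose that for every even $t$ with $2\le t<T$, and every $\F_{t-1}$-measurable $c\in H$, there are an $\F_{t+1}$-measurable event $\mathcal A$ and vector $y$ such that
\begin{enumerate}
\item[(a)] $\Pb(\mathcal A\mid\F_{t-1})\ge\omega$;
\item[(b)] on $\mathcal A$, we have $\|y\|\le b$ and $\langle y,c-g\rangle\ge\mu$ for all $g\in\mathcal C$.
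\end{enumerate}
Then $\Pb(\mathcal C\ne\emptyset)\le2^Me^{1/2-\omega T/4}$.
\end{lemma}

A union bound over hyperplanes and rows gives the last lemma.

\begin{lemma}[Radius of the rows]\label{lem:rows}
Under Assumptions~\ref{ass:w} and~\ref{ass:z}, fix $\eta>0$ and $\Delta\ge0$. With probability at least $1-\psi(\eta)$, every $g\in\bigcup_j\Gamma^j(\Delta)$ satisfies $\|g\|<4(\eta+\Delta)/\sigma_z$.
\end{lemma}

On this event $\diam\hat\Theta_T(\wm+\Delta)\le8\sqrt{n_x}(\eta+\Delta)/\sigma_z$, which is Theorem~\ref{thm:unknown}(i). Taking $\Delta=0$ and $\eta=\sigma_z\delta/(8\sqrt{n_x})$ gives Theorem~\ref{thm:main}. The three lemmas are proved in Appendix~\ref{app:main}.

\section{Applications to Robust Adaptive Control}

An adaptive controller uses $\Theta_T$ at every step, so it needs a guarantee that is uniform in time. The following applies to any controller satisfying Assumption~\ref{ass:z}, such as the randomly perturbed robust adaptive MPC discussed in \cite[Example 1]{Li}.

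\begin{corollary}
In the setting of Corollary~\ref{cor:rate} with $\alpha=1$, put
\[
\eta_T=\frac{8\big(\Lambda+\log(2(\log_2T)^2/\epsilon)\big)}{c_wp_zT}.
\]
With probability at least $1-\epsilon$, $\diam(\Theta_T)\le8\sqrt{n_x}\,\eta_T/\sigma_z$ for all $T\ge2$ with $\eta_T\le\eta_0$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:rate} with failure probability $\epsilon/(2k^2)$ at each time $2^k$, $k\ge1$, at which its condition holds. Then use $\Theta_T\subseteq\Theta_{2^k}$ for $2^k\le T<2^{k+1}$.
\end{proof}

\section{Concluding Remarks}

For well-conditioned systems with uniform noise in a box, SME converges at rate $\sqrt{n_x}\,n_z/T$, and this is optimal among all estimators. Three questions are not settled here. Theorem~\ref{thm:sharp} gives the term $n_u\log\kappa$, so the role of $\kappa$ is open when $n_u\ll n_x$. That theorem concerns the diameter of SME, and the best point estimator may depend on $\kappa$ more mildly. Finally, we prove no lower bound for convex bodies other than boxes.

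\appendix

\section*{Roadmap for the appendices}
Appendix~\ref{app:tools} collects standard facts. Appendix~\ref{app:main} completes the proof of Theorem~\ref{thm:main}. Appendices~\ref{app:minimax} and~\ref{app:sharp} prove the lower bounds. Appendices~\ref{app:unknown} and~\ref{app:convex} treat unknown bounds and convex sets.

\section{Additional notation and standard facts}\label{app:tools}

Let $\phi(x)=\Pb(|N|\le x)$ for a standard normal $N$. Let $B(\theta,r)$ be the closed ball of radius $r$ about $\theta$, and $B_r=B(0,r)$. We set $\operatorname{sgn}0=1$.

\paragraph{(F1) \v Sid\'ak's inequality \cite{Sidak}.} If $(X_1,\dots,X_k)$ is a centered Gaussian vector, then $\Pb(|X_i|\le a_i\text{ for all }i)\ge\prod_i\Pb(|X_i|\le a_i)$.

\paragraph{(F2) Log-concave laws \cite[Section 5]{LV}.} Linear images of log-concave laws are log-concave. Every closed half-space containing the centroid of a log-concave probability density has mass at least $1/e$ (Gr\"unbaum's inequality). A real log-concave variable $X$ with standard deviation $s>0$ has density at most $1/s$. Moreover $\E|X|^\alpha\le C_\alpha(\E|X|)^\alpha$ for every $\alpha>0$, where $C_\alpha$ depends only on $\alpha$.

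\paragraph{(F3) Small balls.} Let $X$ be a linear combination of independent random signs or centered uniform variables, with standard deviation $s$. Then $\E X^4\le3s^4$, so the Paley--Zygmund inequality gives $\Pb(|X|\ge s/2)\ge3/16$. By symmetry, $\Pb(|x+X|\ge s/2)\ge3/32$ for every $x\in\R$.

\paragraph{(F4) Slices.} The unit sphere of $\R^D$ has a $1$-net $\mathcal N$ with at most $3^D$ points. Let $\Gamma$ be a convex set containing $0$ and a point $g$ with $\|g\|\ge2R$. Some $\ell\in\mathcal N$ has $\langle\ell,g\rangle\ge\|g\|/2\ge R$. The point $Rg/\langle\ell,g\rangle$ lies in $\Gamma$ and has norm at most $2R$. Hence $\Gamma$ meets the disk
\[
\mathcal D_\ell=\{g\in H_\ell:\ \|g-R\ell\|\le\sqrt3R\},\qquad H_\ell=\{g:\langle\ell,g\rangle=R\}.
\]

\paragraph{(F5) Random directions.} Assumption~\ref{ass:z} and condition \eqref{eq:escape} concern closed events. Under a regular conditional law, their probabilities are therefore upper semicontinuous in $\lambda$ and $v$. Almost surely the inequalities hold on a countable dense set, and so they hold for all $\lambda$ and $v$ at once. In particular, they apply to $\F_t$-measurable $\lambda$ and $v$.

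\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:cuts}}
If $H$ is a point, the hypothesis forces $k=0$. Otherwise put $s=\mu/(2b)$ and $\tau^2=s^2+\rho^2/D$. Let $\nu$ be the Gaussian measure on $H$ with mean $o$ and covariance $\tau^2I$. Set $P_0=H$, let $c_i$ be the centroid of $\nu$ restricted to $P_i$, and let
\[
P_i=\{g\in P_{i-1}:\ \langle y_i,g-c_{i-1}\rangle\le0\}.
\]
By (F2), $\nu(P_i)\ge\nu(P_{i-1})/e>0$. So the centroids are well defined, and they are Borel functions of the vectors $y_i$.

Let $g$ and $y_1,\dots,y_k$ be as in the statement. Since $\mu>0$, no $\langle y_i,\cdot\rangle$ is constant on $H$. Applying (F2) to the discarded half-spaces gives
\begin{equation}\label{eq:up}
\nu(P_k)\le(1-1/e)^k .
\end{equation}

For a lower bound, let $S=\{v\in H-o:\ |\langle y_i,v\rangle|\le\mu\text{ for all }i\le k\}$. The margin hypothesis gives $g+S\subseteq P_k$. Since $S$ is symmetric,
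\[
\nu(g+S)=e^{-\|g-o\|^2/(2\tau^2)}\int_{o+S}\cosh\frac{\langle g-o,\,x-o\rangle}{\tau^2}\,d\nu(x)\ge e^{-D/2}\,\nu(o+S).
\]
On $H-o$, the density of $N(0,\tau^2I)$ is at least $(s/\tau)^D$ times that of $N(0,s^2I)$. Under the latter law, each $\langle y_i,v\rangle$ has standard deviation at most $sb=\mu/2$. By (F1),
\begin{equation}\label{eq:low}
\nu(P_k)\ge e^{-D/2}(s/\tau)^D\phi(2)^k .
\end{equation}
We have $\phi(2)>0.95$ and $\log\frac{0.95}{1-1/e}>0.4$. Comparing \eqref{eq:up} with \eqref{eq:low} gives
\[
0.4\,k\le\frac D2+\frac D2\log\Big(1+\frac{\rho^2}{Ds^2}\Big),
\]
which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:survive}}
Go through the even times $2\le t<T$ in order, keeping a list of vectors that is initially empty. If the list at time $t$ is $y_1,\dots,y_k$, take $c=c_k(y_1,\dots,y_k)$. If the resulting event $\mathcal A$ occurs, append $y$ to the list. The list at time $t$ was completed at step $t-2$, so $c$ is $\F_{t-1}$-measurable, as required.

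Let $K$ be the final length of the list. If $\mathcal C\ne\emptyset$, then (b) and Lemma~\ref{lem:cuts} give $K\le M$. There are at least $T/2-1$ steps, and by (a) each satisfies $\E[2^{-\mathbf 1_{\mathcal A}}\mid\F_{t-1}]\le e^{-\omega/2}$. Hence
\[
\Pb(K\le M)\le2^M\,\E\,2^{-K}\le2^Me^{1/2-\omega T/4}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:rows}}
Put $R=2(\eta+\Delta)/\sigma_z$. The set $\Gamma^j(\Delta)$ is convex and contains $0$. By (F4), if it has a point of norm at least $2R$, then $\mathcal C=\Gamma^j(\Delta)\cap\mathcal D_\ell$ is nonempty for some $\ell\in\mathcal N$.

Fix $j$ and $\ell$. We apply Lemma~\ref{lem:survive} with $D=n_z$, $H=H_\ell$, $o=R\ell$, $\rho=\sqrt3R$, $\mu=\sigma_zR/2$ and $b=b_z$. Given an $\F_{t-1}$-measurable $c\in H_\ell$, let $s=\operatorname{sgn}(c^\top z_t)$, $y=sz_t$, and
\[
\mathcal A=\{|c^\top z_t|\ge\sigma_zR,\ \|z_t\|\le b_z\}\cap\{-s\,w_t^j\ge\wm-\eta\}.
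\]
Since $\|c\|\ge R$, the first event has probability at least $p_z$ given $\F_{t-1}$. That event and $s$ are $\F_t$-measurable, and the second event has probability at least $q_w(\eta)$ given $\F_t$. So (a) holds with $\omega=p_zq_w(\eta)$. On $\mathcal A$ we have $y^\top c\ge\sigma_zR$, while \eqref{eq:cut} gives $y^\top g\le\sigma_zR/2$ for all $g\in\mathcal C$. So (b) holds.

Here $M=\frac54n_z(1+\log(1+48\kappa^2))$, so $\log 2^M\le n_z(4.3+\log(1+\kappa^2))$. Also $\log n_x+\frac12\le n_z$. Summing over $j$ and $\ell$, the failure probability is at most
\[
n_x\,3^{n_z}\,2^Me^{1/2-\omega T/4}\le e^{\Lambda-\omega T/4}=\psi(\eta).\qquad\qed
\]

\section{Proofs of Theorem~\ref{thm:minimax} and Corollary~\ref{cor:auto}}\label{app:minimax}

Put $D=n_xn_z$ and $\tau=\wm n_z/(21bT)$, so that $\rho=3\tau\sqrt D$. Put $\delta=\rho/300$ and $v=\frac12e^{-D}(2\pi\tau^2)^{D/2}$.

\paragraph{Step 1: the volume of $\Theta_T$.} We claim that, for admissible $\theta$,
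\begin{equation}\label{eq:vol}
\Pb_\theta(\mathcal G_\theta)\ge0.9,\qquad\text{where }\ \mathcal G_\theta=\{\vol(\Theta_T\cap B(\theta,\rho))\ge v\}.
\end{equation}
The slack $\xi_t^j=\wm-|w_t^j|$ is uniform on $[0,\wm]$ and independent of $z_t$. The set $\Theta_T-\theta$ contains
\[
S=\{\gamma:\ |(\gamma z_t)^j|\le\xi_t^j\text{ for all }t<T\text{ and all }j\}.
\]
Let $\nu=N(0,\tau^2I_D)$. By (F1), $\nu(S)\ge e^{-Y}$, where
\[
Y=-\sum_{t,j}\log\phi\big(\xi_t^j/(\tau\|z_t\|)\big)
\]
and terms with $z_t=0$ vanish. The function $1-\phi$ is log-concave, so $1-\phi(x)\le e^{-x\sqrt{2/\pi}}$. It follows that $\int_0^\infty-\log\phi\le\frac{\pi^2}{6}\sqrt{\pi/2}<2.1$. Therefore
\[
\E_\theta Y\le\frac{2.1\,\tau n_x}{\wm}\sum_{t<T}\E_\theta\|z_t\|\le\frac D{10},
\]
and $Y\le D$ with probability at least $0.9$. Chernoff's bound gives $\nu(B_\rho^c)\le2^{D/2}e^{-9D/4}\le\frac12e^{-D}$. So $Y\le D$ implies $\nu(S\cap B_\rho)\ge\frac12e^{-D}$. The density of $\nu$ is at most $(2\pi\tau^2)^{-D/2}$, and \eqref{eq:vol} follows.

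\paragraph{Step 2: part (i).} From $\vol(B_\delta)\le(2\pi e\delta^2/D)^{D/2}$ and $\delta=\tau\sqrt D/100$ we get
\begin{equation}\label{eq:ratio}
2^D\vol(B_\delta)/v\le2\,(2e^{3/2}/100)^D\le0.18 .
\end{equation}
On $\mathcal G_\theta$, the set $\Theta_T$ therefore does not fit inside $B(\theta,\delta)$. It contains $\theta$, so its diameter exceeds $\delta$.

\paragraph{Step 3: part (ii).} Let $Q$ be the $\sigma$-finite measure on trajectories under which each $u_t$ follows the policy and each $x_{t+1}$ is integrated against $dx/\vol(\W)$. It does not depend on $\theta$, and $d\Pb_\theta/dQ=\mathbf 1\{\theta\in\Theta_T\}$.

Let $B(\theta_0,\rho)$ be the admissible ball and let $V=\vol(\Theta_T\cap B(\theta_0,2\rho))$. Tonelli's theorem gives $\int V\,dQ=\vol(B_{2\rho})$. For $\theta\in B(\theta_0,\rho)$ we have $\mathcal G_\theta\subseteq\{V\ge v\}$. Integrating first over $\theta$,
\[
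\int_{B(\theta_0,\rho)}\Pb_\theta\big(\mathcal G_\theta,\ \|\hat\theta-\theta\|\le\delta\big)\,d\theta
\le\vol(B_\delta)\,Q(V\ge v)\le\frac{\vol(B_\delta)}{v}\,2^D\vol(B_\rho).
\]
By \eqref{eq:ratio}, the integrand is at most $0.18$ for some $\theta$. For that $\theta$, \eqref{eq:vol} gives $\Pb_\theta(\|\hat\theta-\theta\|\le\delta)\le0.28$. \qed

\paragraph{Proof of Corollary~\ref{cor:auto}.} Here $n_z=n_x$ and $\|x_t\|\le b_z:=2\wm\sqrt{n_x}$. By (F3), Assumption~\ref{ass:z} holds with $\sigma_z=\wm/\sqrt{12}$ and $p_z=3/32$, so $\kappa$ is an absolute constant. Also $q_w(\eta)=\eta/(2\wm)$ for $\eta\le2\wm$. Corollary~\ref{cor:rate} with $\epsilon=0.1$ gives the upper bound. For the lower bounds, apply Theorem~\ref{thm:minimax} with $b=b_z$. Then $\rho=n_x^{3/2}/(14T)\le1/2$, so every matrix in $B_\rho$ has operator norm at most $1/2$ and is admissible. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

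The controller keeps a set of wrong models alive. It adds a large input along the widest direction of this set, so that each new constraint passes near the centroid and removes only a part of the set. This can continue until the set is too thin for inputs of size $b_z$.

\paragraph{Step 1: the system.} Take $\theta^*=0$ and $x_0=0$, so that $z_{t+1}=(w_t,u_{t+1})$. Let $U$ be symmetric on $[-1,1]$ with $\Pb(U\ge1-\eta)=\eta^\alpha/2$ for $0\le\eta\le1$. With probability $1/2$, let $w_t=U_t\mathbf 1$, where $U_t$ is a fresh copy of $U$ and $\mathbf 1$ is the all-ones vector. Otherwise let $w_t$ be uniform on $\{\pm\frac12\}^{n_x}$, and set $U_t=0$. This noise is centered, has positive definite covariance, and satisfies Assumption~\ref{ass:w}. Almost surely, $U_t$ can be read off from $x_{t+1}$.

Call $g\in\R^{n_u}$ \emph{safe at time $t$} if $|g^\top u_t|\le\frac12$ and $|U_t-g^\top u_t|\le1$. If $g$ is safe at all times $t<T$, then $(0,\mathbf 1g^\top)\in\Theta_T$. Since also $0\in\Theta_T$,
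\begin{equation}\label{eq:safe}
\diam(\Theta_T)\ge\sqrt{n_x}\,\|g\| .
\end{equation}

\paragraph{Step 2: excitation.} Let $p=32p_z/3\le1/2$. We use inputs of the form
\[
u_t=\chi_t(O_t\varepsilon_t+d_t).
\]
Here $\chi_t$ is Bernoulli$(p)$ and $\varepsilon_t$ is uniform on $\{\pm1\}^{n_u}$, both drawn afresh. The orthogonal matrix $O_t$ and the vector $d_t$ depend on the data observed before $u_t$ is chosen.

Let $\lambda=(\lambda_x,\lambda_u)$ be a unit vector. Suppose first that $\|\lambda_x\|\ge1/\sqrt2$. Restrict to the event that $\chi_{t+1}=0$ and $w_t$ is of the second kind. By (F3), $|\lambda^\top z_{t+1}|\ge1/(4\sqrt2)>1/6$ with probability at least $\frac14\cdot\frac3{16}\ge p_z$, given $\F_t$. Otherwise $\|\lambda_u\|\ge1/\sqrt2$. Condition on $w_t$ and restrict to $\chi_{t+1}=1$. Then (F3) gives $|\lambda^\top z_{t+1}|>1/6$ with probability at least $3p/32=p_z$. So Assumption~\ref{ass:z} holds whenever $\|z_t\|\le b_z$ for all $t$.

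\paragraph{Step 3: the term $\log(1/\epsilon)$.} Take $O_t=I$ and $d_t=0$. For $r\le1/2$, the vector $re_1$ is unsafe with probability $pr^\alpha/4$, independently at each time. It is safe throughout with probability at least $e^{-pr^\alpha T/2}$. This is at least $\epsilon$ for
\[
r=\min\big\{1/2,\ (2\log(1/\epsilon)/(pT))^{1/\alpha}\big\}.
\]

\paragraph{Step 4: the controller for the term $n_u\log(1+\kappa^2)$.} Put $m=n_u-1$ and $K=b_z/(30\sqrt{n_z})\ge10/3$, and let $0<r\le1/250$. Define
\[
P_0=\{(r,g'):\ g'\in\R^m,\ \|g'\|\le r\},\qquad P_{t+1}=\{g\in P_t:\ g\text{ is safe at time }t\}.
\]
These sets are convex. Let $V_t=\vol_m(P_t)/\vol_m(P_0)$, and let $t_*$ be the first time at which $V_t<K^{-m}$. For $t\ge t_*$ use $O_t=I$ and $d_t=0$.

For $t<t_*$, let $G$ be uniform on $P_t$, and write $\E_G$ and $\Pb_G$ for averages over $G$ alone. Let $h^2$ be the largest eigenvalue of the covariance of $G$, and let $a\perp e_1$ be a corresponding unit eigenvector. Let the columns of $O_t$ be an orthonormal eigenbasis of $\E_G\,GG^\top$, and set
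\[
d_t=\frac{20r}{h}\Big(a-\frac{a^\top\E_GG}{r}\,e_1\Big).
\]
All these choices can be made measurably.

Among sets of a given volume, a ball minimizes the mean squared distance to the centroid. Hence $mh^2\ge\frac m{m+2}r^2V_t^{2/m}$, so $r/h\le K\sqrt{m+2}\le K\sqrt{n_z}$. Since $|a^\top\E_GG|\le r$,
\[
\|z_t\|\le\sqrt{2n_z}+20\sqrt2\,K\sqrt{n_z}\le b_z .
\]

\paragraph{Step 5: each step removes little volume.} Let $t<t_*$ and $f_t=V_{t+1}/V_t$. If $\chi_t=0$, then $f_t=1$. Otherwise fix $u_t$ and consider the log-concave variable
\[
X=G^\top u_t=G^\top d_t+G^\top O_t\varepsilon_t .
\]
The first term equals $(20r/h)\,a^\top(G-\E_GG)$, so it has mean $0$ and standard deviation $20r$. By the choice of $O_t$, the second term has second moment $\E_G\|G\|^2\le2r^2$, for every value of $\varepsilon_t$. Therefore
\[
|\E_GX|\le\sqrt2\,r,\qquad \operatorname{sd}(X)\ge18.5\,r,\qquad \E_GX^2\le(21.5\,r)^2 .
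\]
By (F2), both $\Pb_G(X\ge0)$ and $\Pb_G(X\le0)$ are at least $1/e-\sqrt2/18.5>0.29$. By Markov's inequality, $\Pb_G(|X|>\frac12)\le4(21.5r)^2<0.03$. If $U_t\ge0$, all points with $X\in[0,\frac12]$ are safe. If $U_t\le0$, all points with $X\in[-\frac12,0]$ are safe. Thus $f_t\ge1/4$ in every case, and consequently $-\log f_t\le2(1-f_t)$.

A point with $g^\top u_t=x$ is unsafe with probability $|x|^\alpha/4$ if $|x|\le\frac12$, and with probability $1$ otherwise. In both cases the probability is at most $(2|x|)^\alpha$. By Fubini's theorem and the moment bound in (F2), there is $C'_\alpha$, depending only on $\alpha$, such that
\[
\E[-\log f_t\mid\text{data before }u_t]\le C'_\alpha\,p\,r^\alpha\qquad\text{on }\{t<t_*\}.
\]

\paragraph{Step 6: conclusion.} Summing over $t$ gives $\E[-\log V_{T\wedge t_*}]\le C'_\alpha pr^\alpha T$. By Markov's inequality, $\Pb(t_*\le T)\le C'_\alpha pr^\alpha T/(m\log K)$. This is at most $1/2$ for
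\[
r=\min\big\{1/250,\ (m\log K/(2C'_\alpha pT))^{1/\alpha}\big\}.
\]
So with probability at least $1/2\ge\epsilon$, the set $P_T$ is nonempty, and \eqref{eq:safe} gives $\diam(\Theta_T)\ge\sqrt{n_x}\,r$. Since $\kappa=180K$ and $K\ge10/3$, we have $m\log K\ge n_u\log(1+\kappa^2)/22$. Choosing whichever of the two controllers has the larger $r$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:unknown}}\label{app:unknown}

Part (i) follows from Lemma~\ref{lem:rows}. For (ii), taking $\theta=\theta^*$ shows that $\bar w\le\wm$. Put $\rho=12\eta/\sigma_z$ and $\mathcal C=\Gamma^1(-2\eta)\cap B_\rho$. We apply Lemma~\ref{lem:survive} with $H=\R^{n_z}$, $o=0$, $\mu=\eta$ and $b=b_z$. Given $c$, let $s=\operatorname{sgn}(c^\top z_t)$, $y=sz_t$, and
\[
\mathcal A=\{\|z_t\|\le b_z\}\cap\{-s\,w_t^1\ge\wm-\eta\}.
\]
As before, (a) holds with $\omega=p_zq_w(\eta)$. On $\mathcal A$ we have $y^\top c\ge0$, while \eqref{eq:cut} gives $y^\top g\le-\eta$ for all $g\in\mathcal C$. So (b) holds. Now $M=\frac54n_z(1+\log(1+576\kappa^2))$, so $\log2^M\le n_z(6.4+\log(1+\kappa^2))$. Hence $\Pb(\mathcal C\ne\emptyset)\le\psi(\eta)$.

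With probability at least $1-2\psi(\eta)$, the set $\mathcal C$ is empty and the conclusion of Lemma~\ref{lem:rows} holds with $\Delta=2\eta$. Then $\Gamma^1(-2\eta)\subseteq\Gamma^1(2\eta)\subseteq B_\rho$, so $\Gamma^1(-2\eta)$ is empty. The minimum defining $\bar w$ is attained, being the value of a linear program. Hence $\bar w>\wm-2\eta$, and
\[
\theta^*\in\Theta_T\subseteq\hat\Theta_T(\bar w+2\eta)\subseteq\hat\Theta_T(\wm+2\eta).
\]
The last set has diameter at most $2\sqrt{n_x}\,\rho=24\sqrt{n_x}\,\eta/\sigma_z$. \qed

\section{Proofs of Theorem~\ref{thm:convex} and Corollary~\ref{cor:convex}}\label{app:convex}

\paragraph{Proof of Theorem~\ref{thm:convex}.} Put $D=n_xn_z$, $R=\sqrt2\,a/(\sigma_z\sqrt{p_z})$ and $\Gamma=\Theta_T-\theta^*$. If the diameter exceeds $6a/(\sigma_z\sqrt{p_z})>4R$, then by (F4) the set $\mathcal C=\Gamma\cap\mathcal D_\ell$ is nonempty for some $\ell\in\mathcal N$. We apply Lemma~\ref{lem:survive} with $H=H_\ell$, $o=R\ell$, $\rho=\sqrt3R$, $b=b_z$ and the given $\mu$.

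Let $c\in H_\ell$ be an $\F_{t-1}$-measurable matrix. Write $c^\top c=\|c\|^2\sum_i\beta_iv_iv_i^\top$, with orthonormal $v_i$ and weights $\beta_i\ge0$ that sum to $1$. The variable
\[
Y=\sum_i\beta_i\,\mathbf 1\{|v_i^\top z_t|\ge\sigma_z,\ \|z_t\|\le b_z\}
\]
lies in $[0,1]$ and has conditional mean at least $p_z$. So $\Pb(Y\ge p_z/2\mid\F_{t-1})\ge p_z/2$. On this event, $\|z_t\|\le b_z$ and $\|cz_t\|\ge\sigma_zR\sqrt{p_z/2}=a$. By \eqref{eq:escape},
\[
\mathcal A=\{Y\ge p_z/2\}\cap\{\dist(w_t-cz_t,\W)\ge\mu\}
\]
satisfies (a) with $\omega=p_zq/2$.

On $\mathcal A$, let $h$ be the unit vector pointing from $w_t-cz_t$ to its projection onto $\W$. Then $h^\top(w'-w_t+cz_t)\ge\mu$ for all $w'\in\W$. For $\gamma\in\mathcal C$, take $w'=w_t-\gamma z_t$ to get $\langle hz_t^\top,c-\gamma\rangle\ge\mu$. So (b) holds with $y=hz_t^\top$.

Finally, $M=\frac54D(1+\log(1+24x))$ with $x=\kappa^2a^2/(p_zn_x\mu^2)$. Thus $3^D2^Me^{1/2}\le\exp(D[7+\log(1+x)])$, and a union bound over $\ell$ finishes the proof. \qed

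\paragraph{Proof of Corollary~\ref{cor:convex}.} Let $w$ be uniform on $\W$, and let $0<a\le\varsigma$ and $\|v\|\ge a$. On $\W$, the density of $w-v$ is at most that of $w$. Hence
\[
\Pb(w-v\notin\W)\ge\Pb(w-v\in E)-\Pb(w\in E)\qquad\text{for every Borel set }E .
\]
Taking half-spaces orthogonal to $v$ gives $\Pb(w-v\notin\W)\ge\sup_x\Pb(x<X\le x+a)$, where $X=v^\top w/\|v\|$. By Chebyshev's inequality, $\Pb(|X-\E X|<2\varsigma)\ge3/4$. This range is covered by at most $5\varsigma/a$ half-open intervals of length $a$. So $\Pb(w-v\notin\W)\ge3a/(20\varsigma)$.

Put $\mu=ar_\W/(40n_x\varsigma)$. The set $\W+B_\mu$ lies in the dilate of $\W$ by the factor $1+\mu/r_\W$ about the center of the inscribed ball. Therefore
\[
\Pb\big(w-v\in(\W+B_\mu)\setminus\W\big)\le(1+\mu/r_\W)^{n_x}-1\le e^{a/(40\varsigma)}-1\le\frac a{20\varsigma}.
\]
Subtracting, we find that \eqref{eq:escape} holds with $q=c_wa/(10\varsigma)$. Now apply Theorem~\ref{thm:convex} with $a=80\varsigma L/(c_wp_zT)\le\varsigma$. \qed

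\end{document}
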